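\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\title{The Index of an Oriented Lagrangian Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theorembodyfont{\slshape}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{ax}{Axiom}
\theorembodyfont{\upshape}
\newtheorem{defn}{Definition}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\Id}{\mathrm{Id}}
\newenvironment{proof}[1][Proof]{\paragraph{#1}}{\hfill$\diamond$\par\medskip}
\begin{document}
\maketitle

This paper gives a short proof of the index theorem of Booth, Borovik,
Gelfand and White \cite[Theorem~5]{bbgw}, the law of inertia for oriented
Lagrangian matroids. These matroids are modelled on the signs of the
diagonal minors of a real symmetric matrix. The theorem concerns increasing
paths in the matroid polytope from a fixed basis to a basis of maximal
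height, and says that all of them contain the same number of changes of
sign. The idea of our proof is most easily seen for matrices.

Let $S$ be a real symmetric matrix indexed by $I=\{1,\ldots,n\}$, and let
$S_X$ be its diagonal submatrix indexed by $X\subseteq I$. We write $X+i$
for $X\cup\{i\}$ when $i\notin X$. If no diagonal minor vanishes, the index
of $S$ is the number of changes in the sign $t(X)$ of $\det S_X$ as $X$ grows
from $\emptyset$ to $I$ one element at a time. Interchanging two consecutive
elements does not alter this number, because the signs satisfy
\begin{description}
\item[$(*)$] If $t(X)=t(X+i+j)$, then $t(X+i)=t(X+j)$.
\end{description}
If some minors vanish, a classical remedy is to replace $S$ by
$S+\varepsilon\,\Id$ for a small $\varepsilon>0$. The new signs turn out to
be given by the rule
\begin{description}
\item[$(**)$] $t(X)$ is the sign of any maximal non-zero diagonal minor of
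$S_X$.
\end{description}
This rule involves nothing but signs, so it can be applied to any oriented
Lagrangian matroid, whether or not it comes from a matrix. We show that
$(**)$ is always unambiguous and always yields a function satisfying $(*)$.
Changes of sign can then be counted in the $n$-cube instead of the matroid
polytope, and there the only thing to be done is to reorder the elements of a
set.

The proof in \cite{bbgw} deforms one path into another across the
2-dimensional faces of the polytope. It needs the classification of these
faces into five types, a check of each type, a connectivity theorem for vertex
figures, a double induction, and a further argument for paths with different
ends. Ding and Kim \cite{dk} have recently given a polyhedral proof of
Maurer's homotopy theorem \cite{maurer} and of its analogue for
$\Delta$-matroids. Their approach can replace the deformation argument by the
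simple connectivity of the 2-skeleton, and this is the shortest earlier route
to the index theorem that we know. It still passes through a homotopy theorem
and an inspection of 2-dimensional faces. Our proof needs neither. Its three
lemmata, in Section~\ref{sec:index}, use only the orientation axioms and basis
exchange, and basis exchange is itself derived from the definition in
Section~\ref{sec:lag}.

Several ingredients are known. Condition $(*)$ is the diamond axiom of Boege,
Selover and Zubkov \cite{bsz}, who study the case in which every set is a
basis and relate it to 3-colourings of the cube. We claim no novelty for the
counting argument in that case. It is also known that the maximal bases
inside a given set have equal size; see Brijder and Hoogeboom \cite{bh} and
the references there. What we have not found in the literature is the use of
$(**)$ to reduce an arbitrary oriented Lagrangian matroid to that case.

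In the last two sections we apply the proof to recover two further theorems
of \cite{bbgw}, on quadratic forms and on oriented polytopes. Results of
\cite{bbgw} are numbered as in its arXiv version.

\section{Lagrangian Matroids}\label{sec:lag}

In \cite{bbgw} a basis contains exactly one of $i$ and $i^*$ for each
$i\in I$. We record only its unstarred elements, so that bases are subsets of
$I$. Let $\B$ be a non-empty collection of such subsets, let
$e_A\in\{0,1\}^n$ be the characteristic vector of $A$, and let $P$ be the
convex hull of the points $e_A$, $A\in\B$. Members of $\B$ are
\emph{adjacent} if their vertices span an edge of $P$. We call $\B$ the
collection of \emph{bases} of a \emph{Lagrangian matroid} $M$ if it satisfies

\begin{ax}\label{ax:edge}
If $A$ and $B$ are adjacent, then $|A\sd B|\leqslant 2$.
\end{ax}

This is the form of the definition given in the introduction to \cite{bbgw}.
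Its equivalence with the Maximality Property is the Gelfand--Serganova theorem
\cite[Theorem~10]{bgw}. An edge $AB$ is \emph{short} if $|A\sd B|=1$, and
\emph{long} if $|A\sd B|=2$.

The only property of $P$ needed for the index theorem is Bouchet's symmetric
exchange axiom \cite{bouchet}, with the exchange made along an edge. We
include the standard argument.

\begin{lem}\label{lem:exch}
Let $A,B$ be bases and $k\in A\sd B$. Then $A$ is adjacent to a basis
$A\sd\{k,l\}$ with $l\in A\sd B$, where possibly $l=k$.
\end{lem}

\begin{proof}
A polytope lies in the cone spanned by the edges at any vertex. Thus
$e_B-e_A$ is a positive combination of some vectors $e_{A'}-e_A$ with $A'$
adjacent to $A$. All these vectors are non-positive on $A$ and non-negative
off $A$, so nothing cancels, and $A\sd B$ is the union of the sets $A\sd A'$
that occur. One of them contains $k$, and it has at most two elements.
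\end{proof}

\section{Oriented Lagrangian Matroids}

We recall the definitions of \cite[Section~2]{bbgw}. Choose a basis $F$, the
\emph{fundamental basis}. The \emph{height} of $A$ is $h_F(A)=|A\sd F|$. A
long edge is \emph{horizontal} if its ends have equal heights; otherwise their
heights differ by $2$, and it is \emph{vertical}. A function
$s_F:\B\to\{+1,-1\}$ is an \emph{orientation relative to $F$} if it satisfies
the next four axioms.

\begin{ax}\label{ax:hor}
The ends of a horizontal long edge have the same sign.
\end{ax}
\begin{ax}\label{ax:ver}
The ends of a vertical long edge have opposite signs.
\end{ax}
\begin{ax}\label{ax:sq}
Suppose that all four vertices of a 2-dimensional face of the cube are bases.
If the highest and the lowest have the same sign, then the other two agree in
sign with each other.
\end{ax}
\begin{ax}\label{ax:norm}
$s_F(F)=+1$.
\end{ax}

Axiom~\ref{ax:sq} is worded differently in \cite{bbgw}, but both wordings
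forbid just one thing: a middle vertex of the square whose sign differs from
that of the other three.

Orientations $s_F$ and $s_G$ are \emph{equivalent} if, for every basis $A$,
\begin{equation}\label{eq:equiv}
s_G(A)=s_F(G)\,s_F(A)\,(-1)^{|(G\sd F)\cap(G\sd A)|}.
\end{equation}
An \emph{oriented Lagrangian matroid} is a Lagrangian matroid with an
equivalence class of orientations. We shall not need \eqref{eq:equiv} until
Section~\ref{sec:poly}.

\section{Index}\label{sec:index}

\begin{defn}
An \emph{increasing path} is a sequence of bases, each adjacent to the next,
along which the height never decreases.
\end{defn}

This includes the increasing paths of \cite{bbgw}, along which a linear
functional compatible with the height increases strictly, and also the
height-increasing paths of \cite[Theorem~9]{bbgw}. The example at the end of
this section comments on the definition. Every basis can be reached from $F$
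by an increasing path, since by Lemma~\ref{lem:exch} every basis other than
$F$ is adjacent to a lower one.

\begin{thm}\label{thm:index}
Let $s_F$ be an orientation of $M$ relative to $F$. The number of changes of
sign along an increasing path from $F$ to a basis $B$ depends only on $B$, and
it is the same for all bases $B$ of maximal height.
\end{thm}

This last number is the \emph{index} of $M$ relative to $F$.

We prove the theorem by way of three lemmata. Replacing every set $A$ by
$A\sd F$ is a symmetry of the cube, so we may assume that $F=\emptyset$. Height
is now cardinality, and we write $s$ for $s_F$.

\begin{defn}
A \emph{core} of a set $X\subseteq I$ is a basis which is maximal, under
inclusion, among the bases contained in $X$.
\end{defn}

Every basis contained in $X$ lies in a core of $X$. In particular cores exist,
as $\emptyset$ is a basis.

\begin{lem}\label{lem:core}
All cores of $X$ have the same size and the same sign.
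\end{lem}

\begin{proof}
Fix a basis $A\subseteq X$ of largest size, and let $B$ be any other core of
$X$. As $B$ is maximal, there is some $k\in B\smallsetminus A$.
Lemma~\ref{lem:exch} gives a basis $A'=A\sd\{k,l\}\subseteq X$ adjacent to
$A$, with $l\in A\sd B$. Since $|A'|\leqslant|A|$, we have
$l\in A\smallsetminus B$. So the edge $AA'$ is horizontal, and $A'$ has the
size and sign of $A$, by Axiom~\ref{ax:hor}. It is also closer to $B$.
Repeating the step, we reach $B$.
\end{proof}

We may therefore define, for every $X\subseteq I$,
\[ t(X)=\mbox{the sign of any core of }X. \]
A basis is its own core, so $t$ extends $s$.

\begin{lem}\label{lem:step}
Let $A$ be a core of $X$, and let $B$ be a basis with
$A\subseteq B\subseteq X+i$. If $s(B)=s(A)$, then $B\subseteq A+i$.
\end{lem}

\begin{proof}
If $i\notin B$, then $B=A$. Otherwise Lemma~\ref{lem:exch} shows that $B$ is
adjacent to a basis $B\smallsetminus\{i,l\}$ with $l\in B\smallsetminus A$.
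This basis lies between $A$ and $X$, so it is $A$. By Axiom~\ref{ax:ver} the
edge $AB$ is not vertical, so $l=i$.
\end{proof}

\begin{lem}\label{lem:diamond}
If $t(X)=t(X+i+j)$, then $t(X+i)=t(X+j)$.
\end{lem}

\begin{proof}
Suppose not. Interchanging $i$ and $j$ if necessary, we have
\[ t(X)=t(X+i)=t(X+i+j)\neq t(X+j). \]
Choose cores $A\subseteq B\subseteq C$ of $X$, $X+i$, $X+i+j$ respectively,
and a core $D\supseteq A$ of $X+j$. Lemma~\ref{lem:step}, used twice, gives
\[ B\subseteq A+i,\qquad C\subseteq B+j. \]
Because of its sign, $D$ is neither $A$ nor a core of $X+i+j$. The first fact
gives $j\in D$ and $|A|<|D|$. The second gives $|D|<|C|$, by
Lemma~\ref{lem:core}. The only possibility is
\[ B=A+i,\qquad C=A+i+j,\qquad D=A+j, \]
and these bases, together with $A$, violate Axiom~\ref{ax:sq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Build up a set $X$ from $\emptyset$ one element at a time, and let $\nu(X)$ be
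the number of times that $t$ changes sign. The order of the elements does not
matter. Indeed, interchanging two consecutive elements replaces a segment
$Y,\,Y+i,\,Y+i+j$ by $Y,\,Y+j,\,Y+i+j$. If the ends have opposite signs, each
segment has one change. If they have the same sign, the two segments carry
identical signs, by Lemma~\ref{lem:diamond}. Thus $\nu$ is well defined, and
\[ t(X)=(-1)^{\nu(X)},\qquad 0\leqslant\nu(X+i)-\nu(X)\leqslant 1. \]

Let $AB$ be an edge of $P$ with $|A|\leqslant|B|$. We claim that
\begin{equation}\label{eq:edge}
\nu(B)-\nu(A)=
\begin{cases}
0&\text{if }s(A)=s(B),\\
1&\text{if }s(A)\neq s(B).
\end{cases}
\end{equation}
The two sides have the same parity. Comparison with $\nu(A\cap B)$ shows that
the left side lies between $-|A\smallsetminus B|$ and $|B\smallsetminus A|$.
So for a short edge it lies in $[0,1]$; for a horizontal edge it lies in
$[-1,1]$ and is even; and for a vertical edge it lies in $[0,2]$ and is odd.
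This proves \eqref{eq:edge}.

Summing \eqref{eq:edge}, we find that every increasing path from $\emptyset$
to $B$ has exactly $\nu(B)$ changes of sign. If $B$ has maximal height, it is
a core of every set containing it. Then $t$ is constant between $B$ and $I$,
and $\nu(B)=\nu(I)$.
\end{proof}

As an example, take the signs of the non-zero diagonal minors of
\[ \begin{pmatrix}1&1&1\\1&0&0\\1&0&0\end{pmatrix}. \]
The bases are $\emptyset,1,12,13$, with signs $+,+,-,-$, and $P$ is a
tetrahedron. The function $t$ is negative exactly on $12$, $13$ and $123$, so
the index is $1$.

This example also settles a point of interpretation. Increasing paths are
described in \cite{bbgw} both by linear functionals and by admissible
orderings. In the second description the elements of $F$ must be understood to
come first in the ordering, as they do in \cite[Section~2]{bbgw}; the height
then never decreases, which the proof given there also assumes. It would not
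be enough for $F$ merely to be the least basis. In the starred notation, the
ordering $1^*\prec2\prec3^*\prec3\prec2^*\prec1$ gives
\[ 1^*2^*3^*\prec123^*\prec12^*3^*\prec12^*3, \]
and this is the path $\emptyset,12,1,13$, which has three changes of sign.

\section{Representations of Oriented Lagrangian Matroids}

Relative to a fundamental basis, which we again take to be $\emptyset$, a
represented oriented Lagrangian matroid is given by a real symmetric matrix
$S$. Its bases are the sets $A$ with $\det S_A\neq0$, and $s(A)$ is the sign
of this minor \cite[Section~4]{bbgw}. Here $\det S_\emptyset=1$. We recover
\cite[Theorem~11]{bbgw} without having to rearrange the matrix.

\begin{thm}
The index of the oriented Lagrangian matroid represented by $S$ is the number
of negative eigenvalues of $S$. The maximal height of a basis is the rank of
$S$.
\end{thm}

\begin{proof}
In the expansion
\[ \det(S+\varepsilon\,\Id)_X=\sum_{A\subseteq X}
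   \varepsilon^{|X|-|A|}\det S_A, \]
the non-zero terms of least degree come from the cores of $X$. By
Lemma~\ref{lem:core} they all have sign $t(X)$, and so do not cancel. Taking
$X=I$, we see that the multiplicity of the eigenvalue $0$ is $n$ minus the
maximal height. This gives the rank.

For small $\varepsilon>0$, the diagonal minors of $S+\varepsilon\,\Id$ are
non-zero and have the signs $t(X)$, and this matrix has as many negative
eigenvalues as $S$. Jacobi's rule (see \cite[Section~1.3]{gr}) states that if
the leading minors $d_1,\ldots,d_n$ of a real symmetric matrix are non-zero,
then the number of its negative eigenvalues is the number of changes of sign
in $1,d_1,\ldots,d_n$. For $S+\varepsilon\,\Id$ this number is $\nu(I)$.
\end{proof}

\section{Oriented Lagrangian Matroid Polytopes}\label{sec:poly}

We now allow $F$ to vary. An assignment of directions to the short edges of
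$P$ is \emph{balanced} if the boundary of each 2-dimensional face has equally
many edges directed each way round. An edge is \emph{inducing} relative to $F$
if it is vertical, or is short and directed towards its lower end. A function
$s_F:\B\to\{+1,-1\}$ \emph{matches} the assignment if $s_F(F)=+1$ and the sign
changes across exactly the inducing edges. The following is
\cite[Theorem~12]{bbgw}.

\begin{thm}
Balanced assignments correspond bijectively to oriented Lagrangian matroids on
$M$. More precisely:
\begin{enumerate}
\item Every orientation $s_F$ matches a unique assignment, and this assignment
is balanced.
\item For each basis $F$, a balanced assignment is matched by a unique
function $s_F$. These functions are orientations, and they are all equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Call $\sigma:\B\to\mathbb{Z}$ a \emph{signature} for an assignment if it is
constant across long edges and increases by $1$ along each directed edge.

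Given $s_F$, we must direct a short edge upwards if its ends agree in sign,
and downwards otherwise. The long edges behave as required by
Axioms~\ref{ax:hor} and~\ref{ax:ver}. By \eqref{eq:edge}, the function
$h_F-2\nu$ is a signature. Hence every closed path, and in particular the
boundary of every 2-dimensional face, has equally many edges directed each
way.

For part 2 we use, as \cite{bbgw} does, the standard fact that the boundaries
of the 2-dimensional faces of a convex polytope generate the integral cycles of
its graph. (This fact was not used in the earlier sections.) It shows that a
balanced assignment has a signature $\sigma$. Put
\[ \nu_F(A)=\tfrac12\bigl(h_F(A)-\sigma(A)+\sigma(F)\bigr). \]
Then $\nu_F(F)=0$. Along an edge traversed without loss of height, $\nu_F$
increases by $1$ if the edge is inducing, and is unchanged otherwise. As the
graph of $P$ is connected, $\nu_F$ takes integer values and
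$s_F=(-1)^{\nu_F}$ is the unique matching function. Axioms~\ref{ax:hor},
\ref{ax:ver} and~\ref{ax:norm} are immediate. The two upward routes round a
square of short edges have the same number of changes of sign, namely the
increase in $\nu_F$, and this gives Axiom~\ref{ax:sq}. Finally,
\begin{align*}
\nu_F(G)+\nu_G(A)-\nu_F(A)
 &=\tfrac12\bigl(|F\sd G|+|G\sd A|-|F\sd A|\bigr)\\
 &=|(G\sd F)\cap(G\sd A)|,
\end{align*}
and reducing modulo $2$ gives \eqref{eq:equiv}.
\end{proof}

\end{document}
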